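# Optimal information transport of rough densities and sharp regularity of the information factorisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Modin showed that a Sobolev diffeomorphism of a closed Riemannian manifold is the composition of a volume preserving diffeomorphism and an optimal information transport map. We remove the regularity hypothesis. Optimal maps exist for all integrable densities, and they are unique for all bounded densities and for generic integrable ones. If the density is bounded above and below, the optimal map and its inverse have modulus of continuity $r\exp(C\sqrt{\log(1/r)})$. An explicit example shows that this modulus is sharp. In particular, every such density is the Jacobian of a homeomorphism that is bi-Hölder with all exponents below one.

**Keywords:** optimal information transport; Fisher metric; polar factorisation; prescribed Jacobian equation; log-Lipschitz flows.

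**MSC 2020:** 58D05, 49Q22, 35Q35, 53B12.

## 1 Introduction

Fix a closed, connected Riemannian manifold $M$ of dimension $n\ge2$, with distance $d$, diameter $D$, and volume measure $\mathrm{vol}$ of total mass one. A *density* is a non-negative function in $L^1(M)$ with integral one. A Borel map $\varphi\colon M\to M$ *has Jacobian* $f$ if $\varphi_*(f\,\mathrm{vol})=\mathrm{vol}$. For a diffeomorphism, this means that $\varphi$ pulls $\mathrm{vol}$ back to $f\,\mathrm{vol}$. We write $L(r)=1+\log(D/r)$.

The polar factorisation of Brenier [4] and McCann [18] solves the optimal mass transport problem for arbitrary integrable densities. Its counterpart in information geometry is built on the Fisher metric, which Friedrich [11] showed to be spherical. Khesin, Lenells, Misiołek and Preston [13] obtained this metric from a degenerate $\dot H^1$ form on the diffeomorphism group. Modin [20] then found non-degenerate right-invariant metrics that descend to it. He proved that every $H^s$ diffeomorphism, $s>n/2+1$, factors uniquely as $\varphi=\eta\circ\psi$, where $\eta$ preserves volume and $\psi$ is the map closest to the identity among those with the Jacobian of $\varphi$. The later accounts [2, 14] also work with smooth or Sobolev data.

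We prove three results about the optimal map $\psi$.

1. It exists for every density $f$, and the factorisation extends to all non-singular invertible maps. It is unique if $f$ is bounded, and also if $f$ belongs to a certain dense $G_\delta$ set of densities (Theorem 4.4).

2. If $1/\Lambda\le f\le\Lambda$, then $\psi$ is a homeomorphism, and both $\psi$ and $\psi^{-1}$ satisfy
$$
\Big|\log\frac{d(\psi(x),\psi(y))}{d(x,y)}\Big|\le C\sqrt{\log\Lambda\cdot L(d(x,y))}. \tag{1.1}
$$
Here $C$ depends only on $M$ and on an upper bound for $\Lambda$ (Theorems 3.2 and 4.4).

3. Apart from the value of $C$, this estimate is optimal on the flat torus, both in its dependence on the distance and as $\Lambda\to1$ (Theorem 5.2).

Optimal mass transport has no comparable estimate, since its maps can be discontinuous on a general manifold even for smooth positive densities [16].

The map $\psi$ is the flow of a gradient field with bounded divergence. Yudovich's theory [23], adapted to such fields in [3, 7], gives only a Hölder exponent that deteriorates as $\Lambda$ grows. For the Euler equations this loss really occurs, by the example of Bahouri and Chemin [1]. Our main observation is that it does not occur here. Along each trajectory, the *square* of the strain at scale $r$ is, up to an error $O(L(r))$, the time derivative of a quantity of size $O(L(r))$. Singular weighted averages of this kind were used to prove blow-up in [6, 10].

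Estimate (1.1) also bears on the prescribed Jacobian equation. For $1/\Lambda\le f\le\Lambda$, Rivière and Ye [22] and McMullen [19] constructed bi-Hölder solutions with an exponent that depends on the bounds. All exponents below one, and finer moduli, were available under continuity or oscillation hypotheses [22, 12]. In the other direction, bi-Lipschitz solutions need not exist [5, 19], and Dymond and Kaluža [9] excluded the modulus $r(\log 1/r)^{\alpha_0}$ for some $\alpha_0>0$. Corollary 3.3 gives a modulus better than every Hölder modulus with no hypothesis beyond the bounds.

Two questions remain open. We do not prove uniqueness for *every* unbounded density, which would complete the analogy with Brenier's theorem. Also, Theorem 5.2 concerns the optimal map, and other maps with the same Jacobian may be more regular.

Section 2 lifts rough paths of densities to flows, and Section 3 estimates these flows. The transport problem and the factorisation are treated in Section 4. Section 5 contains the example.

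### 1.1 Fisher geodesics

Given a density $f$, define $\theta\in[0,\pi/2)$ by $\cos\theta=\int\sqrt f$, and put
$$
\sigma_t=\frac{\sin((1-t)\theta)+\sin(t\theta)\sqrt f}{\sin\theta},\qquad J_t=\sigma_t^2,\qquad h_t=\frac{\dot J_t}{J_t}. \tag{1.2}
$$
If $\theta=0$, we take $\sigma_t=1$. The curve $\sigma$ is the great circle arc from $1$ to $\sqrt f$ in the unit sphere of $L^2(M)$. We have
$$
\sigma_t\ge 1-t+t\sqrt f,\qquad \int h_t^2J_t=4\theta^2,\qquad \frac{\partial h_t}{\partial\sqrt f}=\frac{2\theta}{\sigma_t^2\sin\theta}. \tag{1.3}
$$
Letting $\sqrt f$ range from $0$ to $\infty$ gives $-2/(1-t)\le h_t\le 2/t$.

Since $\ddot\sigma=-\theta^2\sigma$, we also have $\dot h=-h^2/2-2\theta^2$ and $\ddot J/J=h^2/2-2\theta^2$. Hence
$$
\frac{2\theta}{\sin\theta}\Big(\cos\theta-\frac1{\sqrt f}\Big)=h_1\le h_t\le h_0=\frac{2\theta}{\sin\theta}\big(\sqrt f-\cos\theta\big).
$$
So if $f$ is bounded, then $h$ is bounded on $[0,T]\times M$ for every $T<1$. If $1/\Lambda\le f\le\Lambda$, then
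$$
|\dot J|\le aJ,\qquad |\ddot J|\le a^2J \tag{1.4}
$$
with $a=\pi(\Lambda^{1/2}-\Lambda^{-1/2})$.

## 2 Existence and uniqueness of horizontal lifts

Fix $r_0$ such that $3r_0$ is less than the injectivity radius. Let $\Gamma$ be the fundamental solution of the Laplacian on $\mathbb R^n$, and let $c_n$ be the area of the unit sphere. Away from the origin,
$$
K(z):=\nabla^2\Gamma(z)=\frac{I-n\,\omega\otimes\omega}{c_n|z|^n},\qquad \omega=\frac z{|z|}.
$$
For $\rho\in L^\infty(M)$ and $p\in M$, define the *strain at scale $s$* by
$$
S(p,s)=\int_{s<|z|<r_0}K(z)\,\rho(\exp_pz)\,dz .
$$
This is a trace-free symmetric endomorphism of $T_pM$. It vanishes for $s\ge r_0$, and
$$
|S(p,s)-S(p,s')|\le C\|\rho\|_\infty|\log(s/s')|. \tag{2.1}
$$
The next lemma is a Riemannian form of a familiar expansion, compare [15].

**Lemma 2.1.** *Let $\rho\in L^\infty(M)$ have mean zero, and let $u=\operatorname{grad}\Delta^{-1}\rho$. For a unit vector $\omega\in T_pM$, the geodesic $\gamma(s)=\exp_p(s\omega)$, and $0<s\le r_0$,*
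$$
\langle u(\gamma(s)),\dot\gamma(s)\rangle-\langle u(p),\omega\rangle=s\,\langle S(p,s)\omega,\omega\rangle+O(s\|\rho\|_\infty).
$$
*The implied constant depends only on $M$ and $r_0$.*

*Proof.* Assume $\|\rho\|_\infty=1$. Then $w=\Delta^{-1}\rho$ is bounded in $W^{2,2n}$, and therefore in $C^1$. On $B=\{|z|<3r_0\}$, put $W=w\circ\exp_p$ and $\tilde\rho=\rho\circ\exp_p$. With $y=s\omega$, the left-hand side equals $\omega\cdot(\nabla W(y)-\nabla W(0))$.

In normal coordinates, the coefficients of $\Delta$ differ from the Euclidean ones by $O(|z|)$. Thus the Euclidean Laplacian of $W$ is $\tilde\rho+E$, where $|E(z)|\le|z|e(z)$ and $\|e\|_{L^{2n}(B)}\le C$. It follows that $W-\Gamma*((\tilde\rho+E)1_B)$ is harmonic and bounded in $B$. This part contributes $O(s)$ by interior estimates.

It remains to integrate $k(z)=\nabla\Gamma(y-z)-\nabla\Gamma(-z)$ against $\tilde\rho+E$ over $B$. We have
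$$
|k(z)|\le C(|y-z|^{1-n}+|z|^{1-n})\ \text{ for } |z|\le2s,\qquad k(z)=K(z)y+O(s^2|z|^{-n-1})\ \text{ for } |z|>2s .
$$
Hence $\int_Bk\tilde\rho=S(p,s)y+O(s)$. The same bounds give $|kE|\le Cs(|y-z|^{1-n}+|z|^{1-n})e$, whose integral is $O(s)$ by Hölder's inequality. ∎

Now let $\rho_t$ depend measurably on $t\in[0,1]$, have mean zero, and satisfy $|\rho|\le a$. Let $p(t)$ and $q(t)$ be integral curves of $u_t=\operatorname{grad}\Delta^{-1}\rho_t$, at distance $\delta(t)$. For $\delta<r_0$ we use the first variation formula and Lemma 2.1, and otherwise the bound $|u|\le Ca$. This gives
$$
|\dot\delta|\le\delta\,\big(|S_t(p,\delta)|+Ca\big)\le Ca\,\mu(\delta),\qquad \mu(r):=rL(r). \tag{2.2}
$$
By Osgood's criterion, $u$ has a unique flow $\zeta_t$, and it consists of homeomorphisms. We call it the flow *generated by* $\rho$.

**Lemma 2.2.** *If $|\rho^k|\le a$ and $\rho^k\rightharpoonup\rho$ weakly in $L^2([0,1]\times M)$, then the generated flows and their inverses converge uniformly. Moreover, $\zeta_t$ has Jacobian $\exp\int_0^t\rho_s\circ\zeta_s\,ds$.*

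*Proof.* The fields $u^k_t$ are uniformly bounded and equicontinuous in space, and $\int_Iu_t^k(p)\,dt\to\int_Iu_t(p)\,dt$ for every point $p$ and interval $I$. So every limit of integral curves of $u^k$ is an integral curve of $u$. Uniqueness of integral curves gives the first claim.

For the second claim, approximate $\rho$ in $L^1$ by smooth, uniformly bounded $\rho^k$, and pass to the limit in Liouville's formula. This is justified by the following fact, which is proved by approximating $b$ by continuous functions:

$(\ast)$ if $b^k\to b$ in $L^1$, $\xi^k\to\xi$ uniformly, and $\xi^k_*\mathrm{vol}\le C\,\mathrm{vol}$, then $b^k\circ\xi^k\to b\circ\xi$ in $L^1$. ∎

Let $J_t$, $t\in[0,1]$, be any family of positive densities that is $C^1$ in $t$, with $J_0=1$ and with $h=\dot J/J$ bounded. A *horizontal lift* of $J$ is a flow $\zeta$ generated by a bounded $\rho$ such that $\rho_t\circ\zeta_t=h_t$. By Lemma 2.2, a horizontal lift satisfies
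$$
(\zeta_t)_*(J_t\,\mathrm{vol})=\mathrm{vol},\qquad (\zeta_t)_*(\dot J_t\,\mathrm{vol})=\rho_t\,\mathrm{vol}. \tag{2.3}
$$

**Theorem 2.3.** *Every such family $J$ has exactly one horizontal lift.*

*Proof.* Let $|h|\le a$. The functions $\rho$ with $|\rho|\le2a$ and $\int\rho_t=0$ form a convex, weakly compact subset of $L^2([0,1]\times M)$. Send $\rho$ to $h_t\circ\zeta_t^{-1}-c(t)$, where $\zeta$ is generated by $\rho$ and $c(t)$ is the mean of $h_t\circ\zeta_t^{-1}$. This map preserves the set, and it is weakly continuous by Lemma 2.2 and $(\ast)$.

The Schauder–Tychonoff theorem provides a fixed point. Its flow has Jacobian $J_t\exp(-\int_0^tc)$. Both this function and $J_t$ have integral one, so $c=0$.

For uniqueness we follow the argument of [17]. The operator $\operatorname{grad}\Delta^{-1}$ is pseudo-differential of order $-1$, so its kernel satisfies $|k(q,y)|\le Cd(q,y)^{1-n}$ and $|\nabla_yk(q,y)|\le Cd(q,y)^{-n}$. Splitting the integral at $d(q,y)=2d(y,y')$ gives
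$$
\int|k(q,y)-k(q,y')|\,\mathrm{vol}(q)\le C\mu(d(y,y')).
$$
Let $\zeta$ and $\tilde\zeta$ be two lifts, and put $X(t)=\int d(\zeta_t,\tilde\zeta_t)$. By (2.3), $u_t(q)=\int k(q,\zeta_t(y))\dot J_t(y)\,\mathrm{vol}(y)$. Since $\mu$ is concave, $\|u_t-\tilde u_t\|_{L^1}\le C\mu(X)$. As in (2.2),
$$
\tfrac{d}{dt}\,d(\zeta_t,\tilde\zeta_t)\le C\mu(d(\zeta_t,\tilde\zeta_t))+|u_t-\tilde u_t|\circ\tilde\zeta_t .
$$
Integration over $M$ yields $\dot X\le C\mu(X)$. Hence $X=0$. ∎

## 3 Distortion of distances

In this section $J$ is any family as above that satisfies (1.4) for some $a>0$, and $\zeta$ is its horizontal lift. Constants depend only on $M$.

At a fixed time, the strain at scale $r$ can be of size $aL(r)$. Along a trajectory it is much smaller on average.

**Proposition 3.1.** *For every $x\in M$ and $0<r\le D$,*
$$
\int_0^1|S_t(\zeta_t(x),r)|^2\,dt\le C(a+a^2)L(r).
$$

*Proof.* We may assume $r<r_0$. Define the Lipschitz function
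$$
\chi(s)=\big(\max(s,r)^{-n}-r_0^{-n}\big)_+ .
$$
Then $\int\chi(d(p,\cdot))\le CL(r)$ for every $p$. Put $p=\zeta_t(x)$ and
$$
H(t)=\int\rho_t(q)\,\chi(d(p,q))\,\mathrm{vol}(q)=\int\dot J_t(y)\,\chi\big(d(\zeta_t(x),\zeta_t(y))\big)\,\mathrm{vol}(y).
$$
The first expression shows that $|H|\le CaL(r)$. The second shows that $H$ is Lipschitz and can be differentiated under the integral sign. The corners of $\chi$ cause no difficulty, because geodesic spheres are null sets and $\zeta_t$ preserves null sets.

The term of $\dot H$ containing $\ddot J$ is $O(a^2L(r))$, by (1.4) and (2.3). In the other term, substitute $\zeta_t(y)=\exp_pz$ and apply Lemma 2.1. The volume element is $(1+O(|z|^2))\,dz$, and $|S_t(p,s)|\le CaL(s)$. Therefore
$$
\dot H=-n\int_{r<|z|<r_0}\rho_t(\exp_pz)\,\frac{\langle S_t(p,|z|)\omega,\omega\rangle}{|z|^n}\,dz+O(a^2L(r)).
$$
Since $S$ is trace-free, $-n|z|^{-n}\langle S\omega,\omega\rangle=c_nK(z):S$, where the colon is the Frobenius product. By the definition of $S$, the integral of $K(z)\rho_t(\exp_pz)$ over the sphere $|z|=s$ equals $-\partial_sS_t(p,s)$. The main term is thus
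$$
-c_n\int_r^{r_0}\partial_sS_t(p,s):S_t(p,s)\,ds=\frac{c_n}2\,|S_t(p,r)|^2 .
$$
We have shown that $\dot H=\frac{c_n}2|S_t(p,r)|^2+O(a^2L(r))$. Integrate over $t\in[0,1]$. ∎

**Theorem 3.2.** *Let $x\ne y$ and $\delta(t)=d(\zeta_t(x),\zeta_t(y))$. For all $t,t'\in[0,1]$,*
$$
\Big|\log\frac{\delta(t)}{\delta(t')}\Big|\le Ce^{Ca}\sqrt{a\,L(\delta(t'))}.
$$

*Proof.* Put $r=\delta(t')$ and $N(t)=\log(\delta(t)/r)$. By (2.1) and (2.2),
$$
|\dot N|\le|S_t(\zeta_t(x),r)|+Ca|N|+Ca .
$$
By Proposition 3.1 and the Cauchy–Schwarz inequality, the first term has integral at most $C\sqrt{(a+a^2)L(r)}$. Grönwall's inequality, started at $t'$, completes the proof. ∎

**Corollary 3.3.** *Let $f$ be a measurable function on the unit cube $Q\subset\mathbb R^n$, with integral one and $1/\Lambda\le f\le\Lambda$. There is a homeomorphism $\psi\colon Q\to Q$ with $|\psi(E)|=\int_Ef$ for all Borel sets $E$, such that $\psi$ and $\psi^{-1}$ have modulus of continuity $Cr\exp(C\sqrt{\log(1/r)})$ for small $r$, with $C=C(n,\Lambda)$. In particular, both are Hölder continuous with every exponent below one.*

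*Proof.* Rescale $Q$ to $[0,\frac12]^n$ and extend $f$ evenly to $\mathbb T^n=\mathbb R^n/\mathbb Z^n$. By uniqueness, the horizontal lift of (1.2) commutes with the coordinate reflections. It therefore preserves their fixed sets and, by continuity in $t$, the cube. Apply Theorem 3.2. ∎

Unlike the maps in [22], this $\psi$ need not fix the boundary pointwise.

**Remark 3.4.** Theorem 3.2 also covers the linear path $J_t=1+t(f-1)$. In that case $\rho$ solves the Newtonian aggregation equation $\partial_t\rho+\operatorname{div}(\rho\operatorname{grad}\Delta^{-1}\rho)=0$.

## 4 Optimal transport and factorisation

Take any of Modin's $\alpha$-$\beta$-$\gamma$ inner products [20, §2], scaled so that $\beta=1$. It has the form
$$
\langle u,u\rangle=\|\operatorname{div}u\|_{L^2}^2+\mathsf h(u).
$$
By Hodge theory, $\mathsf h(u)$ is comparable to the squared $H^1$ norm of the divergence-free part $u-\operatorname{grad}\Delta^{-1}\operatorname{div}u$. We use no other property of these inner products.

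### 4.1 Admissible paths

**Definition 4.1.** An *admissible path to $f$* consists of a Borel map $\zeta\colon[0,1]\times M\to M$, a Borel vector field $u\in L^2([0,1];H^1)$, and a curve $\lambda\in H^1([0,1];L^2(M))$ from $1$ to $\sqrt f$, subject to two conditions.

1. For every $t$, the map $\zeta_t$ has Jacobian $\lambda_t^2$.
2. For almost every $x$, the curve $t\mapsto\zeta_t(x)$ starts at $x$ and is continuous on $[0,1]$. On $[0,1)$ it is an integral curve of $u$, and $\lambda_t(x)>0$.

Its *energy* is $\mathcal E=\int_0^1\langle u_t,u_t\rangle\,dt$.

Smooth paths of diffeomorphisms are admissible. So is the horizontal lift of (1.2) when $f$ is bounded above and below, and its energy is $4\theta^2$ by (1.3).

For a map $\varphi$ with Jacobian $f$, let $\operatorname{dist}^2(\mathrm{id},\varphi)$ be the infimum of the energies of admissible paths to $f$ with $\zeta_1=\varphi$. Here, and when we speak of uniqueness, maps are identified if they agree $f\,\mathrm{vol}$-almost everywhere. The optimal information transport problem is:
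$$
\text{minimise }\operatorname{dist}^2(\mathrm{id},\varphi)\text{ among all maps }\varphi\text{ with Jacobian }f. \tag{4.1}
$$

Embed $M$ isometrically in some $\mathbb R^m$. We use the maximal function method of Crippa and De Lellis [8]. For $v\in H^1(M;\mathbb R^m)$, let $\mathcal Mv$ be a large constant times the Hardy–Littlewood maximal function of $|v|+|\nabla v|$, set equal to $\infty$ on a suitable null set. Then
$$
\|\mathcal Mv\|_{L^2}\le C\|v\|_{H^1},\qquad |v|\le\mathcal Mv,\qquad |v(p)-v(q)|\le|p-q|\big(\mathcal Mv(p)+\mathcal Mv(q)\big).
$$
For an admissible path and $T\le1$, put $V_T(x)=\big(\int_0^T(\mathcal Mu_t)(\zeta_t(x))^2\,dt\big)^{1/2}$. The two conditions in Definition 4.1 give
$$
\int V_T^2\,\inf_{t\le T}\lambda_t^2\le C\mathcal E \tag{4.2}
$$
and, for $s,t\le T$ and $x,y$ outside a null set,
$$
\Big|\log\frac{|\zeta_t(x)-\zeta_t(y)|}{|x-y|}\Big|\le V_T(x)+V_T(y),\qquad |\zeta_t(x)-\zeta_s(x)|\le V_T(x)|t-s|^{1/2}. \tag{4.3}
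$$

**Lemma 4.2.** *On an admissible path, each $\zeta_t$ is injective on a set of full $\lambda_t^2\,\mathrm{vol}$-measure. For almost every $t$,*
$$
(\operatorname{div}u_t)\,\mathrm{vol}=(\zeta_t)_*(2\lambda_t\dot\lambda_t\,\mathrm{vol}),\qquad (\operatorname{div}u_t)\circ\zeta_t=2\dot\lambda_t/\lambda_t . \tag{4.4}
$$
*Moreover $\mathcal E\ge4\theta^2$, with equality exactly when $\lambda=\sigma$ and $u_t$ is a gradient for almost every $t$.*

*Proof.* For almost every $x$ with $\lambda_t(x)>0$, the continuous function $s\mapsto\lambda_s(x)$ has a positive minimum on $[0,t]$. Hence $V_t$ is finite almost everywhere on $\{\lambda_t>0\}$ by (4.2), and (4.3) gives injectivity.

For smooth $b$, differentiate the identity $\int b(\zeta_t)\lambda_t^2=\int b$ in $t$. The result is the first formula in (4.4). The second follows from it by injectivity and condition 1. Consequently
$$
\mathcal E=4\int_0^1\|\dot\lambda_t\|_{L^2}^2\,dt+\int_0^1\mathsf h(u_t)\,dt. \tag{4.5}
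$$
Finally, $\lambda$ lies on the unit sphere of $L^2$, where $\sigma$ is the unique curve of least energy from $1$ to $\sqrt f$. ∎

We call a path *minimal* if its energy is $4\theta^2$. On a minimal path, $\rho_t=\operatorname{div}u_t$ satisfies $\|\rho_t\|_2\le2\theta$ and $\|\rho_t\|_\infty\le2/(t(1-t))$, by Section 1.1. Interpolating between these bounds, we obtain the integrable estimate
$$
\|u_t\|_\infty\le C\|\rho_t\|_{2n}\le C\,(t(1-t))^{\frac1n-1}. \tag{4.6}
$$

### 4.2 Compactness

**Lemma 4.3.** *Let $f_k\to f$ in $L^1$, and let $(\zeta^k,u^k,\lambda^k)$ be admissible paths to $f_k$ whose energies tend to $4\theta^2$. Then there is a minimal path $\zeta$ to $f$ such that, along a subsequence, $\zeta^k_t\to\zeta_t$ almost everywhere for each $t<1$, and $\zeta_1^k\to\zeta_1$ in $f\,\mathrm{vol}$-measure.*

*Proof.* We pass to subsequences freely.

*The Jacobians.* The length of $\lambda^k$ is at least $\theta-o(1)$. So (4.5) shows that $\int_0^1\mathsf h(u^k_t)\,dt\to0$, and that $\|\dot\lambda^k_t\|_{L^2}\to\theta$ in $L^2(0,1)$. The spherical distances from $\lambda^k_t$ to $1$ and to $\sqrt f$ are therefore at most $t\theta+o(1)$ and $(1-t)\theta+o(1)$. By (1.2), this implies $\int\lambda^k_t\sigma_t\to1$, that is, $\lambda^k_t\to\sigma_t$ in $L^2$.

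Hence $\dot\lambda^k\rightharpoonup\dot\sigma$ in $L^2([0,1]\times M)$. The norms converge, so the convergence is strong. We may then assume that $\lambda_t^k(x)\to\sigma_t(x)$ uniformly in $t$, for almost every $x$.

*The maps.* Fix $T<1$. Since $\sigma_t\ge1-T$ for $t\le T$, estimate (4.2) shows that $\limsup_k\mathrm{vol}\{V^k_T>N\}\to0$ as $N\to\infty$. On $[0,T]\times\{V_T^k\le N\}$, the maps $\zeta^k$ have a common modulus of continuity by (4.3). Extend them to $\mathbb R^m$-valued maps on $[0,T]\times M$ with a common modulus, and apply the Arzelà–Ascoli theorem. It follows that the maps $x\mapsto\zeta^k_\cdot(x)\in C([0,T];M)$ are precompact for convergence in measure.

A diagonal argument gives $\zeta^k_t(x)\to\zeta_t(x)$, locally uniformly in $t\in[0,1)$, for almost every $x$. The limit $\zeta_t$ has Jacobian $\sigma_t^2$.

*The velocities.* Define $\rho_t$ by $\rho_t\,\mathrm{vol}=(\zeta_t)_*(h_t\sigma_t^2\,\mathrm{vol})$, and let $u_t=\operatorname{grad}\Delta^{-1}\rho_t$. Then $\|\rho_t\|_2\le2\theta$ and (4.6) holds.

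By (4.4), $\|\operatorname{div}u_t^k\|_2=2\|\dot\lambda_t^k\|_2$, and $\operatorname{div}u^k_t\rightharpoonup\rho_t$ for almost every $t$. Rellich's theorem and dominated convergence show that the gradient parts of $u^k$ tend to $u$ in $L^2([0,1]\times M)$. The divergence-free parts tend to zero, so $u^k\to u$ in the same space.

For a continuous $\mathbb R^m$-valued $v$, condition 1 gives $\|\lambda^k\,(u^k-v)\circ\zeta^k\|_{L^2}=\|u^k-v\|_{L^2}$, and likewise for the limit. Choosing $v$ close to $u$, we conclude that $\lambda^k\,u^k\circ\zeta^k\to\sigma\,u\circ\zeta$ in $L^2$. Since $\sigma_t\ge1-t$, we can pass to the limit in the integral equation for almost every trajectory. So these trajectories are integral curves of $u$ on $[0,1)$.

*The endpoint.* By (4.6), the limit $\zeta_1=\lim_{t\to1}\zeta_t$ exists almost everywhere, and it has Jacobian $f$. Thus $\zeta$ is a minimal path.

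Since $\sigma_t\ge\min(1,\sqrt f)$, estimate (4.2) shows that $V^k_1$ is bounded in $f\,\mathrm{vol}$-measure. The last assertion now follows from $|\zeta^k_1-\zeta^k_t|\le V_1^k\sqrt{1-t}$. ∎

### 4.3 The factorisation

We can now prove the main theorem.

**Theorem 4.4.** *Let $f$ be a density on $M$.*

1. *Problem (4.1) has a solution, and its minimum is $4\theta^2$. The solutions, which we call optimal maps, are exactly the endpoints of minimal paths. Each of them is injective on a set of full $f\,\mathrm{vol}$-measure.*
2. *If $f$ is bounded, then the minimal path and the optimal map are unique, and the optimal map is continuous. Uniqueness also holds on a dense $G_\delta$ subset of the space of densities with the $L^1$ distance.*
3. *If $1/\Lambda\le f\le\Lambda$, then the optimal map is a homeomorphism, and both it and its inverse satisfy (1.1).*
4. *Let $\varphi$ be a Borel bijection of $M$ such that $\varphi$ and $\varphi^{-1}$ preserve null sets, and let $f$ be its Jacobian. Then $\varphi=\eta\circ\psi$ almost everywhere, where $\psi$ is an optimal map and $\eta$ is volume preserving and invertible modulo null sets. The factorisation is unique whenever the optimal map for $f$ is. If $\varphi$ is a homeomorphism and $1/\Lambda\le f\le\Lambda$, then both factors are homeomorphisms.*

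*Proof.* (1) Approximate $f$ in $L^1$ by densities that are bounded above and below, and apply Lemma 4.3 to the horizontal lifts of their Fisher geodesics. This produces a minimal path. By Lemma 4.2, the minimum is $4\theta^2$.

Conversely, suppose that $\operatorname{dist}^2(\mathrm{id},\varphi)=4\theta^2$. Lemma 4.3, applied to a minimising sequence of paths that end at $\varphi$, shows that $\varphi$ is the endpoint of a minimal path. Injectivity is part of Lemma 4.2.

(2) Let $f$ be bounded and $T<1$. Then $h$ is bounded on $[0,T]\times M$. By Lemma 4.2, any minimal path agrees there, almost everywhere, with a horizontal lift of $J$. The choice of representative for $u$ is immaterial, since $(\zeta_t)_*\mathrm{vol}$ is absolutely continuous. Theorem 2.3, with time rescaled, gives uniqueness. By (4.6), the homeomorphisms $\zeta_t$ converge uniformly as $t\to1$, so $\zeta_1$ is continuous.

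For generic uniqueness we use the category argument of Orlicz [21]. Let $\Omega(f)$ be the supremum of $\int_0^1\!\int d(\zeta_t,\tilde\zeta_t)\,dt$ over all pairs of minimal paths to $f$. By Lemma 4.3, $\Omega$ is upper semicontinuous. It vanishes on the dense set of bounded densities, so its zero set is a dense $G_\delta$.

(3) Apply Theorem 3.2 with $\{t,t'\}=\{0,1\}$ and $a=\pi(\Lambda^{1/2}-\Lambda^{-1/2})$. For bounded $\Lambda$, we have $a\le C\log\Lambda$.

(4) Here $f>0$ almost everywhere. By (1), an optimal map $\psi$ for $f$ is invertible modulo null sets, and $\eta=\varphi\circ\psi^{-1}$ preserves volume. In any other factorisation, $\psi'=\eta'^{-1}\circ\varphi$ is injective almost everywhere and has Jacobian $f$. An injective map has only one Jacobian, so $\psi'$ is an optimal map for $f$. The last claim follows from (3). ∎

**Remark 4.5.** The geodesic constructed in [20, §5.1] is a horizontal lift. For $H^s$ diffeomorphisms, our factorisation therefore coincides with Modin's.

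## 5 Sharpness on the torus

We work on $\mathbb T^2$, with coordinates in $[-\frac12,\frac12]^2$ and with $r_0=\frac18$. As in [1, 15], reflection symmetry will produce a hyperbolic point at the origin.

Let $A$ be a large absolute constant, to be fixed below, and let $\varepsilon>0$ be small in terms of $A$. Put
$$
P(r)=\sqrt{1+\varepsilon\log(1/r)},\qquad Z(x)=\log\Big|\frac{x_2}{x_1}\Big|,\qquad \phi(s)=\max(-1,\min(1,s)).
$$
Define the density $f$ by
$$
\sqrt f=\kappa(1+\varepsilon F),\qquad F(x)=\phi\Big(\frac{Z(x)}{A\,P(|x|)}\Big),
$$
where $\kappa$ normalises the mass. Since $\int F=0$, we have $\kappa=1+O(\varepsilon^2)$ and $|\log f|\le3\varepsilon$. Thus (1.4) holds with $a=10\varepsilon$. By (1.3), $h_t=\Theta_t(F)$ for a function $\Theta_t$ on $[-1,1]$ with $\varepsilon\le\Theta_t'\le3\varepsilon$. We will also use the elementary inequality
$$
|P(r')-P(r)|\le\varepsilon\,|\log(r'/r)|/P(r). \tag{5.1}
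$$

Let $\zeta$ be the horizontal lift, so that $\rho_t=\Theta_t(F\circ\zeta_t^{-1})$. By uniqueness, $\zeta_t$ commutes with both coordinate reflections. In particular, $u_i=0$ on $\{x_i=0\}$.

Since $|u|\le C\varepsilon$, a trajectory $x(t)$ that meets $B(0,r_0)$ stays in $B(0,\frac14)$. Apply Theorem 3.2 to this trajectory, paired with its two mirror images and with the origin. We find that each of the functions $\xi=|x_1|,|x_2|,|x|$ either vanishes identically or satisfies
$$
|\log(\xi(t')/\xi(t))|\le C_0P(\xi(t)). \tag{5.2}
$$
The constant $C_0\ge1$ is independent of $A$ and $\varepsilon$. We fix $A=16C_0$.

Next choose $R_0>0$ such that $3Re^{AP(R)}\le r_0$ for all $R\le R_0$ and $\varepsilon\le1$. From now on all constants are absolute, and $\varepsilon$ is below an absolute threshold.

**Lemma 5.1.** *Let $R\le R_0$, $P=P(R)$ and $t\in[0,1]$. There is a number $\ell$ with $|\ell|\le AP/4$ such that*
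$$
\rho_t(y)=\Theta_t\Big(\phi\Big(\frac{Z(y)+\ell}{AP}\Big)\Big)+O\Big(\frac{\varepsilon^2}P\Big)
$$
*for all $y$ off the axes in the annulus $\mathcal A=\{|\log(|y|/R)|\le P\}$.*

*Proof.* *Step 1: position of trajectories.* Let $x(\cdot)$ be the trajectory with $x(t)=y\in\mathcal A$. Since $|y_i|\ge|y|e^{-|Z(y)|-1}$, inequality (5.1) gives $P(|y_i|)\le2P+\varepsilon|Z(y)|$. By (5.2) and (5.1), for all $t'$,
$$
|Z(x(t'))-Z(y)|\le\tfrac14\big(AP+|Z(y)|\big),\qquad |\log(|x(t')|/R)|\le AP,\qquad |P(|x(t')|)-P|\le A\varepsilon. \tag{5.3}
$$
Let $x^*$ be the trajectory with $x^*(t)=(R,R)/\sqrt2$, and put $\ell=Z(x^*(0))$. Then $|\ell|\le AP/4$.

If $|Z(y)|\ge2AP$, then (5.3) shows that $F(x(0))$ and $\phi((Z(y)+\ell)/AP)$ both equal the sign of $Z(y)$. In this case the lemma holds with no error. Otherwise both $x$ and $x^*$ remain in the cell
$$
\mathcal C=\{|\log(|x|/R)|\le AP,\ |Z(x)|\le3AP\}.
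$$

*Step 2: velocity in the cell.* Let $\operatorname{osc}(p,s)$ be the infimum, over constants $c$, of the mean of $|\rho_t-c|$ on $B(p,s)$. Suppose that for some $\nu,\tau\ge0$,
$$
\operatorname{osc}(p,s)\le\frac{\nu}{P(|p|+s)}+\tau \tag{5.4}
$$
for all times and for all balls centred on an axis with $|p|+s\le r_0$. Put $E=\varepsilon+\nu+\tau P$.

Let $x\in\mathcal C$ and $p=(0,x_2)$. Since $u_1(p)=0$, Lemma 2.1 gives $u_1(x)/x_1=S_{11}(p,|x_1|)+O(\varepsilon)$.

The kernel $K$ has mean zero on circles, so $|S(p,s)-S(p,s')|\le C\operatorname{osc}(p,s)$ for $s/2\le s'\le s$. There are $O(P)$ dyadic scales between $|x_1|$ and $2|x|$, and also between $2|x|$ and $R$. On all balls involved, $P(|p|+s)\ge P/2$ by (5.1). Hence
$$
S(p,|x_1|)=S(p,2|x|)+O(E),\qquad S(0,2|x|)=S(0,R)+O(E).
$$
Furthermore, $S(p,2|x|)=S(0,2|x|)+O(\varepsilon)$. Indeed, $|K(z-p)-K(z)|\le C|p||z|^{-3}$ for $|z|\ge2|x|$, and the two domains of integration differ only within two annuli whose radii have bounded ratio.

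The same reasoning applies to $u_2$. Therefore
$$
u_i(x)/x_i=S_{ii}(0,R)+O(E)\qquad\text{on }\mathcal C,\quad i=1,2.
$$
So $Z$ changes at the same rate along $x$ and $x^*$, up to $O(E)$. This gives $Z(x(0))=Z(y)+\ell+O(E)$. Together with (5.3), we obtain
$$
\rho_t(y)=\Theta_t\Big(\phi\Big(\frac{Z(y)+\ell}{AP}\Big)\Big)+O\Big(\frac{\varepsilon E}P\Big)\qquad\text{on }\mathcal A. \tag{5.5}
$$

*Step 3: iteration.* Take a ball $B(p,s)$ as in (5.4), and let $R=|p|+s$. Suppose first that $R\le R_0$. The part of the ball outside $\mathcal A$ lies in $\{|y|<Re^{-P}\}$. It is empty unless $s\ge R/4$, so its relative area is at most $16e^{-2P}\le C/P$.

The function $Z$ has bounded mean oscillation on $\mathbb R^2$, and $\Theta_t\circ\phi$ is $3\varepsilon$-Lipschitz. Thus (5.5) gives
$$
\operatorname{osc}(p,s)\le C_1\varepsilon\Big(\frac{1+\nu}{P(R)}+\tau\Big).
$$
For $R\ge R_0$ the same bound follows from $|\rho|\le10\varepsilon$, because $P(R)$ is then bounded.

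Hence (5.4) for the pair $(\nu,\tau)$ implies (5.4) for the pair $(C_1\varepsilon(1+\nu),\,C_1\varepsilon\tau)$. It holds trivially for $(0,10\varepsilon)$. If $C_1\varepsilon\le\frac12$, iteration shows that it holds for $(2C_1\varepsilon,0)$. We may then take $E=O(\varepsilon)$ in (5.5). ∎

**Theorem 5.2.** *There are absolute constants $c,C>0$ and $\Lambda_0>1$ with the following property. For every $n\ge2$ and $1<\Lambda\le\Lambda_0$, there is a density on $\mathbb T^n$ with $1/\Lambda\le f\le\Lambda$ whose optimal map $\psi$ fixes the origin and satisfies, for all small $r$,*
$$
\log\frac{|\psi(re_1)|}{r}\ge c\sqrt{\log\Lambda\cdot\log(1/r)}-C,\qquad
\log\frac{|\psi(re_2)|}{r}\le -c\sqrt{\log\Lambda\cdot\log(1/r)}+C .
$$

*Proof.* If $f$ depends only on two coordinates, then by uniqueness its lift is the two-dimensional lift times the identity. So we may take $n=2$ and use the density above, with $3\varepsilon=\log\Lambda$.

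On the unit circle, $\omega_2^2-\omega_1^2=\tanh Z(\omega)$. Thus, for almost every $R\le R_0$,
$$
-R\,\partial_RS_{11}(0,R)=\frac1{2\pi}\int_{S^1}\rho_t(R\omega)\tanh Z(\omega)\,d\omega .
$$
The main term in Lemma 5.1 is non-decreasing in $Z$, and its slope is at least $\varepsilon/(AP)$ for $|Z|\le1$. Exchanging $\omega_1$ and $\omega_2$ reverses the sign of $Z$ and preserves $d\omega$. Pairing these points, we get
$$
-R\,\partial_RS_{11}(0,R)\ge\frac{c\,\varepsilon-C\varepsilon^2}{P(R)}\ge\frac{c\,\varepsilon}{2P(R)}=-c\,R\,\partial_RP(R).
$$
Integration from $R$ to $R_0$ gives $S_{11}(0,R)\ge cP(R)-C$, uniformly in $t$.

The trajectory starting at $re_1$ stays on the first axis. By (5.2) and (5.1), it satisfies $x_1(t)\le R_0$ for small $r$, and $P(x_1(t))=P(r)+O(\varepsilon)$. Lemma 2.1 at the origin now yields
$$
\dot x_1/x_1=S_{11}(0,x_1)+O(\varepsilon)\ge cP(r)-C .
$$
Integrate over $[0,1]$ and use $P(r)\ge\sqrt{\varepsilon\log(1/r)}$. This proves the first inequality. The second follows in the same way from $S_{22}=-S_{11}$. ∎

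Consequently, for every $\Lambda>1$ there is a single density with $1/\Lambda\le f\le\Lambda$ for which neither $\psi$ nor $\psi^{-1}$ has a modulus of continuity of the form $r\exp\big(o(\sqrt{\log(1/r)})\big)$.

## References

1. H. Bahouri and J.-Y. Chemin, Équations de transport relatives à des champs de vecteurs non-lipschitziens et mécanique des fluides, *Arch. Rational Mech. Anal.* 127 (1994).
2. M. Bauer, S. Joshi and K. Modin, Diffeomorphic density matching by optimal information transport, *SIAM J. Imaging Sci.* 8 (2015).
3. A. Bertozzi, T. Laurent and F. Léger, Aggregation and spreading via the Newtonian potential: the dynamics of patch solutions, *Math. Models Methods Appl. Sci.* 22 (2012).
4. Y. Brenier, Polar factorization and monotone rearrangement of vector-valued functions, *Comm. Pure Appl. Math.* 44 (1991).
5. D. Burago and B. Kleiner, Separated nets in Euclidean space and Jacobians of biLipschitz maps, *Geom. Funct. Anal.* 8 (1998).
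6. A. Córdoba, D. Córdoba and M. Fontelos, Formation of singularities for a transport equation with nonlocal velocity, *Ann. of Math.* 162 (2005).
7. E. Cozzi, G.-M. Gie and J. P. Kelliher, The aggregation equation with Newtonian potential, arXiv:1608.01348.
8. G. Crippa and C. De Lellis, Estimates and regularity results for the DiPerna–Lions flow, *J. Reine Angew. Math.* 616 (2008).
9. M. Dymond and V. Kaluža, Highly irregular separated nets, *Israel J. Math.* 253 (2023).
10. T. Elgindi, Finite-time singularity formation for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\mathbb R^3$, *Ann. of Math.* 194 (2021).
11. T. Friedrich, Die Fisher-Information und symplektische Strukturen, *Math. Nachr.* 153 (1991).
12. I. Inoquio-Rentería and R. Viera, On rectifiability of Delone sets in intermediate regularity, arXiv:2410.14933.
13. B. Khesin, J. Lenells, G. Misiołek and S. C. Preston, Geometry of diffeomorphism groups, complete integrability and geometric statistics, *Geom. Funct. Anal.* 23 (2013).
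14. B. Khesin, G. Misiołek and K. Modin, Information geometry of diffeomorphism groups, arXiv:2411.03265.
15. A. Kiselev and V. Šverák, Small scale creation for solutions of the incompressible two-dimensional Euler equation, *Ann. of Math.* 180 (2014).
16. G. Loeper, On the regularity of solutions of optimal transportation problems, *Acta Math.* 202 (2009).
17. C. Marchioro and M. Pulvirenti, *Mathematical Theory of Incompressible Nonviscous Fluids*, Springer, 1994.
18. R. J. McCann, Polar factorization of maps on Riemannian manifolds, *Geom. Funct. Anal.* 11 (2001).
19. C. T. McMullen, Lipschitz maps and nets in Euclidean space, *Geom. Funct. Anal.* 8 (1998).
20. K. Modin, Generalised Hunter–Saxton equations, optimal information transport, and factorisation of diffeomorphisms, *J. Geom. Anal.* 25 (2015); arXiv:1203.4463.
21. W. Orlicz, Zur Theorie der Differentialgleichung $y'=f(x,y)$, *Bull. Acad. Polon. Sci.* (1932).
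22. T. Rivière and D. Ye, Resolutions of the prescribed volume form equation, *NoDEA* 3 (1996).
23. V. I. Yudovich, Non-stationary flows of an ideal incompressible fluid, *Zh. Vychisl. Mat. i Mat. Fiz.* 3 (1963).
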